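\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}

\title[Stable symmetric polynomials are Agler denominators]{Stable symmetric multi-affine polynomials are Agler denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knese proved that a stable, symmetric, multi-affine polynomial is an Agler denominator exactly when an explicit matrix built from its coefficients is positive semi-definite. We give a short, elementary proof of this criterion by showing that both of its conditions always hold. This also answers a question of Knese. The proof is an induction on the number of variables, based on Lagrange's identity and the Gauss-Lucas theorem.
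\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disk and $\T$ the unit circle. A polynomial in $\C[z_1,\dots,z_d]$ will be called \emph{stable} when it is zero-free on $\cD^d$, and \emph{multi-affine} when no variable occurs in it to a power higher than one. This note has two purposes: to simplify the proof of the main theorem of \cite{K11b} on symmetric polynomials of this kind, and to settle the question which motivated that theorem.

Put $[d]=\{1,\dots,d\}$, and $z^\al=\prod_{j\in\al}z_j$ for $\al\subset[d]$. The \emph{symmetrization at degree $d$} of $q(t)=\sum_{j=0}^d p_jt^j$ is
\begin{equation}\label{sym}
p(z)=(\Pi_dq)(z)=\sum_{\al\subset[d]}\binom{d}{|\al|}^{-1}p_{|\al|}z^\al .
\end{equation}
Every symmetric multi-affine polynomial has this form, and so is determined by its \emph{diagonal} $q(t)=p(t,\dots,t)$. The \emph{reflections} of $q$ and $p$ are
\[
\tilde q(t)=t^d\,\overline{q(1/\bar t)},\qquad
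\tilde p(z)=z_1\cdots z_d\,\overline{p(1/\bar z_1,\dots,1/\bar z_d)}.
\]
As in \cite{K11b}, these formulas are used even when $\deg q<d$. By a \emph{sum of squares} we mean a finite sum of squared moduli of polynomials. It is called multi-affine if those polynomials are.

Two classical results apply when $q$ is stable. By the Christoffel-Darboux formula, $|q|^2-|\tilde q|^2$ is $1-|t|^2$ times a sum of squares (see \cite{S05}). By the Grace-Walsh-Szeg\H{o} theorem, $p$ is stable. The following notion from \cite{K11b} links the two.

\begin{definition}
A stable multi-affine $p\in\C[z_1,\dots,z_d]$ is an \emph{Agler denominator} if there are sums of squares $SOS_1,\dots,SOS_d$ with
\[
|p(z)|^2-|\tilde p(z)|^2=\sum_{j=1}^d(1-|z_j|^2)\,SOS_j(z).
\]
\end{definition}

Equivalently, the rational inner function $\tilde p/p$ lies in the Schur-Agler class, meaning that it has norm at most one on every $d$-tuple of commuting strict contractions; see \cite{K11a}.

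To state Knese's criterion, let $p$ be as in \eqref{sym} and consider the triples $(i,j,k)=(|\al\cap\beta|,|\al|,|\beta|)$ with $\al,\beta\subset[d-1]$. Define numbers $B^i_{j,k}$ by
\begin{equation}\label{recursion}
(d-j-k+i)B^i_{j,k}-iB^{i-1}_{j-1,k-1}
=\frac{p_j\overline{p_k}-\overline{p_{d-j}}\,p_{d-k}}{\binom dj\binom dk},
\end{equation}
where the second term on the left is absent if $i=0$. Since $d-j-k+i=d-|\al\cup\beta|\ge1$, these equations have exactly one solution, by induction on $i$. Set
\[
\mathcal B=\Big(B^{|\al\cap\beta|}_{|\al|,|\beta|}\Big)_{\al,\beta\subset[d-1]}.
\]

\begin{theorem}[{\cite[Theorem 3.3]{K11b}}]\label{criterion}
Let $p\in\C[z_1,\dots,z_d]$ be stable, symmetric and multi-affine. Then $p$ is an Agler denominator if and only if $\mathcal B$ is positive semi-definite.
\end{theorem}

The original proof starts from an arbitrary decomposition. It bounds the degrees of the squares by a theorem of \cite{K11a}, averages over permutations and over reflection, and compares coefficients; the argument is then reversed for the converse. We keep only the comparison of coefficients. The other steps become unnecessary once one writes down a decomposition directly. Below, a hat marks omitted variables, so that $\hat z_j$ is $z$ without $z_j$, and $\hat z_{ij}$ is $z$ without $z_i$ and $z_j$.

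\begin{theorem}\label{main}
Let $p\in\C[z_1,\dots,z_d]$, $d\ge1$, be symmetric and multi-affine with stable diagonal. Then there is a symmetric multi-affine sum of squares $S$ in $d-1$ variables such that
\begin{equation}\label{SOS}
|p(z)|^2-|\tilde p(z)|^2=\sum_{j=1}^d(1-|z_j|^2)\,S(\hat z_j).
\end{equation}
\end{theorem}

The coefficient matrix of $S$ turns out to be $\mathcal B$, so both conditions in Theorem \ref{criterion} always hold. In particular, every stable symmetric multi-affine polynomial is an Agler denominator, which answers \cite[Question 1.4]{K11b}.

Several cases of that question were known. Kummert treated three variables, without assuming symmetry \cite{Ku89}. Knese showed that $p(\rho z)$ is an Agler denominator for small $\rho>0$, and reduced the case $d=4$ to one inequality \cite{K11b}. Grinshpan, Kaliuzhnyi-Verbovetskyi and Woerdeman treated linear polynomials by means of determinantal representations \cite{GKW13}. We know of no earlier answer for any $d\ge4$. For related sums of squares involving elementary symmetric polynomials in real variables, see \cite{Ku21}.

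Sections \ref{prelim} and \ref{proofs} contain the complete proofs of both theorems. Section \ref{examples} gives an example and some consequences.

\section{Preliminaries}\label{prelim}

We need the Christoffel-Darboux formula in a form where the squared polynomials have all their zeros on $\T$. This form is classical: it is the expansion in Clark's basis \cite{C72}, which also underlies Szeg\H{o} quadrature \cite{S05}. We include the proof.

\begin{lemma}\label{CD}
Let $q\in\C[t]$ be stable of degree at most $d$, where $d\ge1$. There are finitely many polynomials $g_m$ of degree $d-1$, each with $d-1$ distinct zeros on $\T$, such that
\begin{equation}\label{CDformula}
q(s)\overline{q(t)}-\tilde q(s)\overline{\tilde q(t)}
=(1-s\bar t)\sum_m g_m(s)\overline{g_m(t)}.
\end{equation}
\end{lemma}

\begin{proof}
The left side vanishes when $s\bar t=1$. It therefore equals $(1-s\bar t)K(s,t)$, where $K$ is a polynomial of degree at most $d-1$ in each of $s$ and $\bar t$. On $\T$ the function $\tilde q/q=t^d\bar q/q$ is unimodular. So $|\tilde q|\le|q|$ on $\D$ by the maximum principle, and hence $K(t,t)\ge0$ on $\cD$.

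As $q$ is stable, $\tilde q/q$ winds $d$ times around the origin along $\T$. Thus $\tilde q=q$ at $d$ distinct points $\zeta_1,\dots,\zeta_d\in\T$, and $K(\zeta_m,\zeta_n)=0$ for $m\ne n$. Let $\ell_1,\dots,\ell_d$ be the Lagrange interpolation polynomials for these points. Interpolating in both variables gives
\[
K(s,t)=\sum_{m=1}^dK(\zeta_m,\zeta_m)\,\ell_m(s)\overline{\ell_m(t)}.
\]
Take $g_m=K(\zeta_m,\zeta_m)^{1/2}\ell_m$, omitting any that are zero.
\end{proof}

We shall also use Lagrange's identity: for $x_1,\dots,x_d\in\C$,
\begin{equation}\label{lagrange}
\Big|\frac1d\sum_{j}x_j\Big|^2=\frac1d\sum_j|x_j|^2-\frac1{d^2}\sum_{i<j}|x_i-x_j|^2 .
\end{equation}
Finally, symmetrization commutes with reflection, as is clear from \eqref{sym}.

\section{The symmetric sums of squares formula}\label{proofs}

The next identity takes us from $d$ variables to $d-2$.

\begin{prop}\label{step}
Let $d\ge2$, let $g\in\C[t]$ have degree $d-1$ and $d-1$ distinct zeros on $\T$, and put $G=\Pi_{d-1}g$. There is a symmetric multi-affine polynomial $r$ in $d-2$ variables, with stable diagonal, such that
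\begin{equation}\label{key}
\begin{aligned}
|\Pi_dg|^2-|\Pi_d(tg)|^2
&=\frac1d\sum_{j}(1-|z_j|^2)\,|G(\hat z_j)|^2\\
&\quad+\frac1{d^2}\sum_{i<j}|z_i-z_j|^2\big(|r(\hat z_{ij})|^2-|\tilde r(\hat z_{ij})|^2\big).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
We have
\[
\Pi_dg=\frac1d\sum_jG(\hat z_j),\qquad \Pi_d(tg)=\frac1d\sum_jz_jG(\hat z_j),
\]
because the right sides are symmetric and multi-affine with diagonals $g$ and $tg$. Write $G(w,t)=a(w)+t\,b(w)$, where $a$ and $b$ are symmetric and multi-affine in $w\in\C^{d-2}$. By the symmetry of $G$,
\[
\begin{aligned}
G(\hat z_i)-G(\hat z_j)&=(z_j-z_i)\,b(\hat z_{ij}),\\
z_iG(\hat z_i)-z_jG(\hat z_j)&=(z_i-z_j)\,a(\hat z_{ij}).
\end{aligned}
\]
Apply \eqref{lagrange} to the numbers $G(\hat z_j)$ and to the numbers $z_jG(\hat z_j)$, and subtract. This gives \eqref{key} with $|a|^2-|b|^2$ in place of $|r|^2-|\tilde r|^2$.

Take $r=\tilde b$. Since the zeros of $g$ lie on $\T$, its reflection at degree $d-1$ is $\lambda g$ with $|\lambda|=1$. Hence $\tilde b+t\tilde a=\tilde G=\lambda G$. So $r=\lambda a$ and $\tilde r=b$, which proves \eqref{key}.

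By the chain rule and symmetry, the diagonal of $b$ is $g'/(d-1)$. By the Gauss-Lucas theorem, the $d-2$ zeros of $g'$ lie in the convex hull of the zeros of $g$. This hull meets $\T$ only at the zeros of $g$, which are simple, so all zeros of $g'$ lie in $\D$. The diagonal of $r$ is the reflection of $g'/(d-1)$ at degree $d-2$, and is therefore stable.
\end{proof}

The use of the reflected derivative in the last step goes back to Cohn's test for zeros on the circle \cite{C22}.

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $d$. For $d=1$, take $S=|p_0|^2-|p_1|^2>0$. Let $d\ge2$ and apply Lemma \ref{CD} to the diagonal $q$ of $p$. Symmetrize \eqref{CDformula} at degree $d$ in both $s$ and $t$; that is, apply the linear map which sends $f(s)\overline{h(t)}$ to $(\Pi_df)(z)\overline{(\Pi_dh)(z)}$. The result is
\[
|p|^2-|\tilde p|^2=\sum_m\big(|\Pi_dg_m|^2-|\Pi_d(tg_m)|^2\big).
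\]
Expand each summand by \eqref{key}, and let $G_m$ and $r_m$ be the polynomials that occur. The induction hypothesis gives symmetric multi-affine sums of squares $S_m$ with
\[
|r_m(\hat z_{ij})|^2-|\tilde r_m(\hat z_{ij})|^2=\sum_{l\ne i,j}(1-|z_l|^2)\,S_m(\hat z_{ijl}).
\]
(If $d=2$, then $r_m$ is constant, the left side is zero, and the sums involving $S_m$ are empty.) Collecting the terms with factor $1-|z_l|^2$, we obtain \eqref{SOS} with
\begin{equation}\label{S}
S(w)=\sum_m\Big(\frac1d|G_m(w)|^2+\frac1{d^2}\sum_{1\le i<j\le d-1}|w_i-w_j|^2S_m(\hat w_{ij})\Big).
\end{equation}
This is a symmetric sum of squares. It is multi-affine because $S_m(\hat w_{ij})$ involves neither $w_i$ nor $w_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
We show that both conditions hold. The diagonal of a stable polynomial is stable, so $p$ is an Agler denominator by Theorem \ref{main}. Write
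\[
S(w)=\sum_{\al,\beta\subset[d-1]}C_{\al,\beta}\,w^\al\bar w^\beta .
\]
The matrix $(C_{\al,\beta})$ is positive semi-definite because $S$ is a multi-affine sum of squares. Since $S$ is symmetric, $C_{\al,\beta}$ depends only on $(i,j,k)=(|\al\cap\beta|,|\al|,|\beta|)$; call it $C^i_{j,k}$.

For $\al,\beta\subset[d-1]$, compare the coefficients of $z^\al\bar z^\beta$ in \eqref{SOS}. On the left we get the right side of \eqref{recursion}. On the right, each of the $d-j-k+i$ indices in $[d]\setminus(\al\cup\beta)$ contributes $C^i_{j,k}$, each of the $i$ indices in $\al\cap\beta$ contributes $-C^{i-1}_{j-1,k-1}$, and the other indices contribute nothing. So the numbers $C^i_{j,k}$ solve \eqref{recursion}. By uniqueness, $\mathcal B=(C_{\al,\beta})$, and $\mathcal B$ is positive semi-definite.
\end{proof}

\begin{remark}
Identity \eqref{SOS} also imposes conditions on the coefficients with $\al\cup\beta=[d]$, which play no part in the definition of $\mathcal B$. An argument that starts from $\mathcal B$ has to check these. Here they are automatic, since \eqref{SOS} was proved first.
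\end{remark}

\section{Examples and consequences}\label{examples}

\subsection*{A worked example}
Let $d=3$ and $p=1$. The points in Lemma \ref{CD} are the cube roots of unity $\zeta$, and $g_\zeta(t)=(1+\bar\zeta t+\bar\zeta^2t^2)/\sqrt3$. Up to a unimodular factor, $r_\zeta(w)=(1+\bar\zeta w/2)/\sqrt3$, so $S_\zeta=1/4$. Formula \eqref{S} gives
\[
\begin{aligned}
S(w_1,w_2)&=\tfrac13\big(1+\tfrac14|w_1+w_2|^2+|w_1w_2|^2\big)+\tfrac1{12}|w_1-w_2|^2\\
&=\tfrac13+\tfrac16\big(|w_1|^2+|w_2|^2\big)+\tfrac13|w_1w_2|^2 .
\end{aligned}
\]
This agrees with the diagonal matrix $\mathcal B$ found for $p=1$ in \cite{K11b}.

\subsection*{Zeros on the boundary}
Theorem \ref{main} remains true if the diagonal of $p$ is only assumed zero-free on $\D$. Indeed, apply it to $p(\rho z)$ and let $\rho\uparrow1$. The matrix $\mathcal B$ depends continuously on the coefficients, so both \eqref{SOS} and positive semi-definiteness pass to the limit. This covers $1-\frac1d\sum_jz_j$, which was checked by computer for $d\le11$ in \cite{K11b} and treated for all $d$ in \cite{GKW13}.

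\subsection*{Degree 4}
By \cite[Theorem 1.7]{K11b}, a stable $p$ of the form \eqref{sym} with $d=4$ is an Agler denominator exactly when
\[
8(|p_0|^2-|p_4|^2)-(|p_1|^2-|p_3|^2)\ge
2\big|p_2\bar p_1-\bar p_2p_3-2(p_1\bar p_0-\bar p_3p_4)\big|.
\]
Theorem \ref{main} shows that this inequality follows from stability alone.

\subsection*{The Grace-Walsh-Szeg\H{o} theorem}
We have not used this theorem, and it can be recovered from Theorem \ref{main}. Suppose that $p$ has stable diagonal and that $p(z)=0$ for some $z\in\D^d$. By \eqref{SOS} we have $|\tilde p|\le|p|$ on $\D^d$, so $\tilde p(z)=0$. For small $\varepsilon>0$ the same inequality holds for $p+\varepsilon z_1\cdots z_d$, whose reflection is $\tilde p+\varepsilon$. At $z$ it reads $\varepsilon\le\varepsilon|z_1\cdots z_d|$, which is false. So $p$ is zero-free on $\D^d$. Applying this to $p(\rho z)$ with $\rho$ slightly larger than $1$ shows that $p$ is stable.

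\begin{thebibliography}{}

\bibitem[Clark, 1972]{C72}
Clark, D.~N. (1972).
\newblock One dimensional perturbations of restricted shifts.
\newblock {\em J. Analyse Math.}, 25:169--191.

\bibitem[Cohn, 1922]{C22}
Cohn, A. (1922).
\newblock \"Uber die Anzahl der Wurzeln einer algebraischen Gleichung in einem Kreise.
\newblock {\em Math. Z.}, 14:110--148.

\bibitem[Grinshpan et~al., 2013]{GKW13}
Grinshpan, A., Kaliuzhnyi-Verbovetskyi, D.~S., and Woerdeman, H.~J. (2013).
\newblock Norm-constrained determinantal representations of multivariable polynomials.
\newblock {\em Complex Anal. Oper. Theory}, 7:635--654. arXiv:1208.2288.

\bibitem[Knese, 2011a]{K11a}
Knese, G. (2011a).
\newblock Rational inner functions in the Schur-Agler class of the polydisk.
\newblock {\em Publ. Mat.}, 55(2):343--357.

\bibitem[Knese, 2011b]{K11b}
Knese, G. (2011b).
\newblock Stable symmetric polynomials and the Schur-Agler class.
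\newblock {\em Illinois J. Math.}, 55(4):1603--1620. Numbering as in arXiv:1008.4560.

\bibitem[Kummer, 2021]{Ku21}
Kummer, M. (2021).
\newblock Spectral linear matrix inequalities.
\newblock {\em Adv. Math.}, 384:107749. arXiv:2008.13452.

\bibitem[Kummert, 1989]{Ku89}
Kummert, A. (1989).
\newblock Synthesis of 3-D lossless first-order one ports with lumped elements.
\newblock {\em IEEE Trans. Circuits and Systems}, 36(11):1445--1449.

\bibitem[Simon, 2005]{S05}
Simon, B. (2005).
\newblock {\em Orthogonal polynomials on the unit circle. Part 1: Classical theory}.
\newblock Amer. Math. Soc. Colloq. Publ. 54, Providence, RI.

\end{thebibliography}

\end{document}
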